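\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem-no-label}{Theorem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{notation}{Notation}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\wt}{wt}
\newcommand{\M}{\mathsf{M}}
\newcommand{\PP}{\mathscr{P}}
\newcommand{\II}{\mathscr{I}}
\newcommand{\Caps}{\mathcal{C}}
\newcommand{\Walls}{\mathcal{W}}
\newcommand{\Z}{\mathcal{Z}}

\title[Face numbers of split matroid polytopes]
{Face numbers of split matroid polytopes by double counting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Matroid polytopes, $f$-vectors, split matroids, independence polytopes}
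\subjclass[2020]{52B05, 52B40, 05B35}

\begin{document}

\begin{abstract}
Ferroni and Schr\"oter expressed the $f$-vector of the base polytope of a
connected split matroid in terms of its cyclic flats and their modular pairs.
We give a short proof of their formula by counting the cells of one subdivision
of the hypersimplex in two ways. The proof uses no minors, no relaxations and
no case analysis of faces. It also applies to independence polytopes, and thus
solves a problem posed by the same authors.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
The base polytope $\PP(\M)$ of a matroid $\M$ of rank $k$ on $[n]$ is the
convex hull of the indicator vectors of its bases. It is what remains of the
hypersimplex $\Delta_{k,n}$ after one cut for each cyclic flat, so one may hope
to count its faces by keeping track of these cuts. We record the face numbers
of a polytope $P$ in its \textbf{\emph{f}-polynomial}
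\[
  f_P(t):=\sum_{Q}t^{\dim Q},
\]
where $Q$ runs over the non-empty faces of $P$, including $P$ itself.

For the \textbf{split matroids} of Joswig and Schr\"oter \cite{JS}, a class
that contains all paving matroids, no two of the cutting hyperplanes meet in
the interior of the hypersimplex. They may still meet on its boundary, and the
face numbers detect this. Ferroni and Schr\"oter \cite{FS} determined the exact
effect.

We know of two proofs of their formula. The original one first treats matroids
with two proper non-empty cyclic flats \cite[Lemma~2.4]{FS}, by going through
the ways in which two hyperplanes can divide a face and comparing four
polytopes in each case. A second case analysis then reduces the general
statement to this lemma by passing to minors. More recently, Faustini and
Vargas \cite{FV} recovered the formula from a theorem on ``almost-valuative''
invariants, which builds on work of Kim \cite{Kim} and also covers the
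cd-index. They use induction on the number of cyclic flats, a formula for a
single hyperplane cut, and results on the behaviour of faces under relaxation
and on double and triple intersections of the cuts.

\subsection*{Main results}
Our purpose is to give a simpler proof of the following statement, which
reappears below as Theorem~\ref{thm:main}. The number $\lambda_{r,h}$ counts
cyclic flats, the number $\mu_{\alpha,\beta,a,b}$ counts modular pairs of them,
and the polynomials $u$ and $w$ are determined by their indices. All four are
defined in Section~\ref{sec:setup}.

\begin{theorem-no-label}[Ferroni--Schr\"oter]
Every connected split matroid $\M$ of rank $k$ on $n$ elements satisfies
\[
  f_{\PP(\M)}(t)=f_{\Delta_{k,n}}(t)
  -\sum_{r,h}\lambda_{r,h}\,u_{r,k,h,n}(t)
  -\sum_{\alpha,\beta,a,b}\mu_{\alpha,\beta,a,b}\,w_{\alpha,\beta,a,b}(t).
\]
\end{theorem-no-label}

The idea is to keep the pieces that are cut off, and to count all cells of the
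resulting subdivision of $\Delta_{k,n}$. On the one hand, each wall drawn
across a face adds exactly two cells. On the other hand, each cell either is a
face of $\PP(\M)$ or is removed by exactly one cut. Comparing the two counts
gives the formula, and we never have to decide which faces of the hypersimplex
survive. The last sum corrects for the walls that are drawn twice.

The ingredients have precedents. The subdivision comes from the theory of
compatible splits \cite{HJ,JS}, and it was used in \cite{FSval} to compute
valuations. The inequality $|F\cap G|+k\le\rk F+\rk G$ is
\cite[Proposition~14]{JS}. Both \cite{FS} and \cite{FV} use that no point is
removed twice and that triples of cuts do not contribute, and both describe
where the cuts of a modular pair meet. Inserting hyperplanes one at a time is a
classical way to count the cells of an arrangement; see \cite{Zas}. What we add
is the double count, and the observation that all the geometry it needs follows
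from the single identity \eqref{eq:identity}.

The whole proof consists of Sections~\ref{sec:lemma} and~\ref{sec:proof}. In
Section~\ref{sec:explicit} we read off closed formulas for $u$ and $w$, and in
Section~\ref{sec:final} we apply the same argument to independence polytopes.

\section{Counting the faces of a split matroid polytope}

\subsection{The setting}\label{sec:setup}
We write $x(S)=\sum_{e\in S}x_e$, so that
$\Delta_{k,n}=\{x\in[0,1]^n : x([n])=k\}$. An \textbf{open face} of a polytope
is the relative interior of a non-empty face. The open faces partition the
polytope. We use two basic facts of convexity.
\begin{enumerate}
\item[(P1)] An affine function that is non-negative on an open face, and
vanishes at one of its points, vanishes on all of it.
\item[(P2)] If a polytope is defined by finitely many linear inequalities, then
two of its points lie in the same open face if and only if the same
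inequalities are tight at both.
\end{enumerate}

Let $\M$ be a matroid of rank $k$ on $[n]$, and let $\Z$ be the set of its
cyclic flats other than $\varnothing$ and $[n]$. We also use two facts about
matroids.
\begin{enumerate}
\item[(M1)] $\PP(\M)=\{x\in\Delta_{k,n} : x(F)\le\rk F\text{ for all }F\in\Z\}$.
\item[(M2)] If $\M$ is connected, then it is split if and only if no member of
$\Z$ contains another \cite[Theorem~11]{BKSYY}.
\end{enumerate}
The reader may take (M2) as the definition. Fact (M1) is Edmonds' description
\cite{Edm} by the inequalities $x(S)\le\rk S$ for $S\subseteq[n]$, with
redundant ones left out. Indeed, the union $Z$ of the circuits in $\cl S$ is a
cyclic flat with $\rk S=\rk Z+|\cl S\smallsetminus Z|$, so on the unit cube the
inequality for $Z$ implies the one for $S$.

\begin{notation}
The following definitions are those of \cite{FS}. The number of members of $\Z$
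of rank $r$ and size $h$ is $\lambda_{r,h}$. Two distinct flats $F,G\in\Z$ form
a \textbf{modular pair} if $\rk F+\rk G=\rk(F\cap G)+\rk(F\cup G)$. The
parameters of such a pair are
\[
  a=|F\smallsetminus G|,\quad b=|G\smallsetminus F|,\quad
  \alpha=\rk F-\rk(F\cap G),\quad \beta=\rk G-\rk(F\cap G),
\]
where the two flats are named so that $(a,\alpha)\le(b,\beta)$
lexicographically. The number of unordered modular pairs with these parameters
is $\mu_{\alpha,\beta,a,b}$. Finally, omitting the variable $t$,
\begin{align*}
  u_{r,k,h,n}&:=f_{\Delta_{k,n}}-f_{\{x\in\Delta_{k,n}\,:\,x([h])\le r\}},\\
  w_{\alpha,\beta,a,b}&:=f_{\Delta_{\alpha+\beta,a+b}}
     -f_{\Delta_{\alpha,a}}f_{\Delta_{\beta,b}}
     -u_{\alpha,\alpha+\beta,a,a+b}-u_{\beta,\alpha+\beta,b,a+b}.
\end{align*}
\end{notation}

\subsection{Caps, walls and a counting lemma}\label{sec:lemma}
Let $R$ be a polytope, $s$ an affine function, and $Q$ an open face of $R$.
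\begin{itemize}
\item If $s$ takes a negative value on $Q$, we call $Q\cap\{s<0\}$ a
\textbf{cap}. It has dimension $\dim Q$.
\item If $s$ takes both positive and negative values on $Q$, we call
$Q\cap\{s=0\}$ a \textbf{wall}. It has dimension $\dim Q-1$.
\end{itemize}
Let $\Caps(R,s)$ and $\Walls(R,s)$ be the sets of caps and walls obtained as
$Q$ varies. The \textbf{weight} of a finite family $\mathcal X$ of non-empty
convex sets is $\wt\mathcal X:=\sum_{X\in\mathcal X}t^{\dim X}$.

\begin{lemma}\label{lem:count}
Let $s_1,\dots,s_m$ be affine functions such that $s_i+s_j\ge0$ on the polytope
$R$ whenever $i\ne j$. Let $R_{ij}$ be the face of $R$, possibly empty, on
which $s_i+s_j=0$. Then $P=\{x\in R: s_i(x)\ge0\text{ for all }i\}$ satisfies
\[
  f_P=f_R-\sum_i\bigl(\wt\Caps(R,s_i)-(1+t)\wt\Walls(R,s_i)\bigr)
  -\sum_{i<j}(1+t)\wt\Walls(R_{ij},s_i).
\]
\end{lemma}

\begin{proof}
If $s_i$ and $s_j$, with $i\neq j$, have a common zero in an open face $Q$,
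then $s_j=-s_i$ on $Q$ by (P1), that is, $Q\subseteq R_{ij}$. Hence two walls
that meet are equal, and $\Walls(R,s_i)\cap\Walls(R,s_j)=\Walls(R_{ij},s_i)$.
No wall belongs to three functions, since $s_i=-s_j=s_\ell=-s_i$ would force
$s_i=0$ on $Q$. By inclusion--exclusion, the set $\Walls$ of all walls has
weight
\begin{equation}\label{eq:walls}
  \wt\Walls=\sum_i\wt\Walls(R,s_i)-\sum_{i<j}\wt\Walls(R_{ij},s_i).
\end{equation}

Partition each open face of $R$ according to the signs ($+$, $0$ or $-$) of
$s_1,\dots,s_m$, and call the non-empty parts \emph{cells}. We compute their
total weight $T$ in two ways.

By (P1), a function without a wall in $Q$ has constant sign on $Q$. So the
cells arise from the open faces of $R$ by cutting along the members of
$\Walls$, one at a time. Each wall $W\subseteq Q$ is convex and misses the
earlier walls, so it lies in a single one of the open regions into which they
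divide $Q$. The cut replaces this region by two regions and $W$, which adds
$(1+t)\,t^{\dim W}$ to the weight. Thus
\begin{equation}\label{eq:first}
  T=f_R+(1+t)\wt\Walls .
\end{equation}

By (P2), the cells without a negative sign are the open faces of $P$. Wherever
one function is negative on $R$, all the others are positive. So the remaining
cells are the caps, and each of them belongs to just one function. Thus
\begin{equation}\label{eq:second}
  T=f_P+\sum_i\wt\Caps(R,s_i).
\end{equation}
Now equate \eqref{eq:first} and \eqref{eq:second}, and substitute
\eqref{eq:walls}.
\end{proof}

Two special cases of the lemma identify $u$ and $w$. First, take
$R=\Delta_{k,n}$ and the single function $s=r-x([h])$. This gives
\begin{equation}\label{eq:u}
  u_{r,k,h,n}=\wt\Caps(\Delta_{k,n},s)-(1+t)\wt\Walls(\Delta_{k,n},s).
\end{equation}
Second, take $R=\Delta_{\alpha+\beta,a+b}$ with $s_1=\alpha-x([a])$ and
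$s_2=\beta-x([a+b]\smallsetminus[a])$. Here $s_1+s_2=0$ on $R$, so $R_{12}=R$
and $P=\Delta_{\alpha,a}\times\Delta_{\beta,b}$. The lemma, together with
\eqref{eq:u} and the definition of $w$, gives
\begin{equation}\label{eq:w}
  w_{\alpha,\beta,a,b}
  =(1+t)\wt\Walls\bigl(\Delta_{\alpha+\beta,a+b},\,\alpha-x([a])\bigr).
\end{equation}

\subsection{The formula for split matroids}\label{sec:proof}

\begin{theorem}[{\cite[Theorem~2.5]{FS}}]\label{thm:main}
Every connected split matroid $\M$ of rank $k$ on $n$ elements satisfies
\[
  f_{\PP(\M)}=f_{\Delta_{k,n}}
  -\sum_{r,h}\lambda_{r,h}\,u_{r,k,h,n}
  -\sum_{\alpha,\beta,a,b}\mu_{\alpha,\beta,a,b}\,w_{\alpha,\beta,a,b}.
\]
The first sum is over $0<r<h<n$. The second is over $0<\alpha<a$ and
$0<\beta<b$ with $(a,\alpha)\le(b,\beta)$ lexicographically.
\end{theorem}

\begin{proof}
For $F\in\Z$ put $s_F(x)=\rk F-x(F)$. Let $F,G\in\Z$ be distinct. By (M2), the
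set $F\cap G$ is independent, as the closure of a circuit in it would be a
member of $\Z$ contained in both $F$ and $G$. Likewise $F\cup G$ is spanning,
as its closure is a cyclic flat strictly containing $F$. By submodularity,
\[
  \delta:=\rk F+\rk G-|F\cap G|-k\ge0,
\]
with equality if and only if the pair is modular. From
$x(F)+x(G)=x(F\cap G)+x(F\cup G)$ we get, for $x\in\Delta_{k,n}$,
\begin{equation}\label{eq:identity}
  s_F(x)+s_G(x)=\delta+\sum_{e\in F\cap G}(1-x_e)+\sum_{e\notin F\cup G}x_e .
\end{equation}
Every term on the right is non-negative. So Lemma~\ref{lem:count} applies to
$R=\Delta_{k,n}$ and the functions $s_F$, and $P=\PP(\M)$ by (M1).

By \eqref{eq:u}, a flat of rank $r$ and size $h$ contributes $u_{r,k,h,n}$ to
the first sum of the lemma. By \eqref{eq:identity}, the face $R_{FG}$ is empty
unless the pair is modular, and then it is obtained by setting $x_e=1$ on
$F\cap G$ and $x_e=0$ outside $F\cup G$. In the remaining coordinates this face
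is $\Delta_{\alpha+\beta,a+b}$, and $s_F$ becomes
$\alpha-x(F\smallsetminus G)$. By \eqref{eq:w}, the pair contributes
$w_{\alpha,\beta,a,b}$ to the second sum.

The indices lie in the stated ranges. Each $F\in\Z$ is a proper dependent set
without loops, so $0<r<h<n$. For a modular pair we have $\alpha=k-\rk G>0$ and
$a-\alpha=|F|-\rk F>0$, and symmetrically $0<\beta<b$.
\end{proof}

\begin{example}
Take the rank three matroid on $[6]$ whose non-bases are $F=\{1,2,3\}$ and
$G=\{3,4,5\}$, from \cite[Example~2.2]{FS}. Here $s_F+s_G=(1-x_3)+x_6$, so
$R_{FG}$ is an octahedron. The only wall drawn twice is an open equatorial
square of this octahedron, and the correction is $w_{1,1,2,2}=(1+t)\,t^2$.
\end{example}

\subsection{Closed formulas}\label{sec:explicit}
Equations \eqref{eq:u} and \eqref{eq:w} also yield the formulas of
\cite[Propositions~2.7 and~2.8]{FS}, up to a change of indices. Fix $h$. An
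open face of the cube $[0,1]^n$ has \emph{type} $(i,p,j,q)$ if it has $i$
coordinates equal to $1$ and $p$ free coordinates in $[h]$, and $j$ coordinates
equal to $1$ and $q$ free coordinates outside $[h]$. The number of open faces
of this type is
\[
  N_{i,p,j,q}:=\binom hi\binom{h-i}{p}\binom{n-h}{j}\binom{n-h-j}{q}.
\]
The open faces of $\Delta_{k,n}$ other than vertices are the intersections of
$\{x([n])=k\}$ with those for which $i+j<k<i+j+p+q$. They have dimension
$p+q-1$. The same description of $\Delta_{r,h}$ shows that
$f_{\Delta_{r,h}}=\binom hr+g_{r,h}$, where
\[
  g_{r,h}:=\sum_{i<r<i+p}\binom hi\binom{h-i}{p}\,t^{p-1}.
\]

\begin{proposition}\label{prop:explicit}
We have $w_{\alpha,\beta,a,b}=(1+t)\,g_{\alpha,a}\,g_{\beta,b}$ and
\[
  u_{r,k,h,n}=\sum_{i>r}\binom hi\binom{n-h}{k-i}
  +\sum_{\substack{r<i+p,\ j<k-r\\ i+j<k<i+j+p+q}}N_{i,p,j,q}\,t^{p+q-1}
  -(1+t)\,g_{r,h}\,g_{k-r,n-h}.
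\]
\end{proposition}

\begin{proof}
A vertex has no wall, and the first sum counts the vertices that are caps. On
the closure of any other open face of $\Delta_{k,n}$, the values of $x([h])$
range from $\max(i,k-j-q)$ to $\min(i+p,k-j)$. So this face has a cap exactly
when $r<i+p$ and $j<k-r$. It has a wall exactly when $i<r<i+p$ and
$j<k-r<j+q$, and hence the walls have weight $g_{r,h}\,g_{k-r,n-h}$. Now apply
\eqref{eq:u} and \eqref{eq:w}.
\end{proof}

\section{Final remarks on independence polytopes}\label{sec:final}

\noindent
The \textbf{independence polytope} $\II(\M)$ is the convex hull of the
indicator vectors of the independent sets of $\M$. Ferroni and Schr\"oter asked
for its $f$-vector when $\M$ is a connected split matroid, and suggested that
their methods could be adapted to it \cite[Problem~3.1]{FS}. Since
Lemma~\ref{lem:count} holds for every polytope $R$, we only have to replace the
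hypersimplex. Put
\begin{align*}
  c_{k,n}&:=\sum_{j<k}\binom nj(1+t)^{n-j},\\
  v_{r,k,h,n}&:=\sum_{\substack{r<i+p,\ j<k-r\\ i+j<k}}N_{i,p,j,q}\,t^{p+q}
     -(1+t)\,g_{r,h}\,c_{k-r,n-h}.
\end{align*}

\begin{proposition}
Every connected split matroid $\M$ of rank $k$ on $n$ elements satisfies
\[
  f_{\II(\M)}=f_{\PP(\M)}+c_{k,n}-\sum_{r,h}\lambda_{r,h}\,v_{r,k,h,n}.
\]
\end{proposition}

\begin{proof}
Let $R=\{x\in[0,1]^n:x([n])\le k\}$. By \cite{Edm}, the polytope $\II(\M)$ is
defined by $x\ge0$ and $x(S)\le\rk S$ for all $S\subseteq[n]$. As in (M1), it
is therefore cut out of $R$ by the inequalities $s_F\ge0$ for $F\in\Z$. On $R$,
identity \eqref{eq:identity} holds with the additional non-negative term
$k-x([n])$ on the right. So Lemma~\ref{lem:count} applies, with the same faces
$R_{FG}$ as before. The open faces, caps and walls contained in $\Delta_{k,n}$
contribute $f_{\PP(\M)}$ to its formula, by the proof of
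Theorem~\ref{thm:main}.

The other open faces of $R$ are the intersections of $\{x([n])<k\}$ with the
open faces of the cube for which $i+j<k$. They have dimension $p+q$ and total
weight $c_{k,n}$. On the closure of such a face, $x([h])$ ranges from $i$ to
$\min(i+p,k-j)$. So $r-x([h])$ has a cap there exactly when $r<i+p$ and
$j<k-r$, and a wall exactly when moreover $i<r$. These walls have weight
$g_{r,h}\,c_{k-r,n-h}$. Hence a flat of rank $r$ and size $h$ contributes a
further $v_{r,k,h,n}$ to the first sum of the lemma.
\end{proof}

In particular, the data $k$, $n$, $\lambda_{r,h}$ and $\mu_{\alpha,\beta,a,b}$
determine the face numbers of the independence polytope as well.

\end{document}
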